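\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ab}{\overline A}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\title{Only the Six-Brane Collapses:\\ Massless Charges on the Conifold Locus of\\ Toric Calabi-Yau Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all D-brane charges which become massless along the primary component of the discriminant, for every Calabi-Yau threefold hypersurface defined by a reflexive polytope and having at least two moduli. They are exactly the multiples of the D6-brane charge. Earlier work showed that this charge is massless. That nothing else is was conjectured by Aspinwall, Horja and Karp, and our theorem proves their statement for these models at the level of charges. The proof confines a hypothetical second charge to one of three local models, in each of which its central charge can be computed. Mathematically, the result says that the mixed Hodge structure of a very general nodal member of such a family does not split over $\Q$.
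\end{abstract}

\section*{Introduction}

The mass of a wrapped D-brane provides a notion of volume which still makes sense when a Calabi-Yau manifold $X$ is of stringy size. Greene and Kanter \cite{GK} found that it behaves in a very unclassical way on the quintic: at the conifold point the whole manifold has zero quantum volume, although its two- and four-cycles do not. Greene and Lazaroiu \cite{GL} extended this study to further one- and two-parameter models. In each they exhibited a vanishing integral period, in part numerically, and in the one-parameter models they compared it with selected periods which stay nonzero.

Such computations show that one brane collapses. They do not show that the others survive, since an integral combination of nonzero periods may well vanish. The complete expectation was formulated by Aspinwall, Horja and Karp for toric hypersurfaces \cite[Conjecture 2]{AHK}, with partial attribution to Kontsevich, Horja and Morrison. It has two halves: the six-brane $\cO_X$ is massless everywhere on the primary component of the discriminant, and at a generic point of that component no other brane is massless.

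The first half is now understood at the level of central charges. Iritani \cite{Iritani} matched the integral structures on the two sides of mirror symmetry for these models, which identifies $\cO_X$ with a vanishing cycle. There is also a detailed theory of the monodromies and categories attached to components of the discriminant \cite{Horja,APW,HK}, and the masses at one-parameter conifold points have been related to modular forms \cite{BKSZ}. The second half is a statement of linear independence over $\Q$, and we know of no earlier proof of it for the charges of a compact model.

Here we prove it for every toric hypersurface threefold with $h^{1,1}(X)\geq 2$. No assumption is made on the reflexive polytope beyond this inequality. The statement is not a formal consequence of the conifold monodromy: for four quadrics in $\PP^7$, whose monodromy is of the usual kind, a second charge is massless.

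Several ingredients are borrowed. The first step uses the Lagrangian property of the period map \cite{BG}. The extension of Hodge structures carried by a nodal variety is classical \cite{Carlson}; see \cite{BdJS} for its relation to limits of periods. The idea of detecting a nontorsion extension by degenerating it goes back at least to Collino \cite{Collino} and is developed in \cite{elevator}. Our three local models are familiar from \cite{AD,KKLMV,GL}. What we add is a way to confine a massless charge to such a model, whatever else happens to the threefold in the same limit, and a proof that one of the three always occurs.

Section 1 fixes notation and states the theorem. Section 2 develops the Hodge-theoretic tools, and Section 3 applies them to the local models. Section 4 contains the combinatorics and completes the proof. Section 5 gives examples, and Section 6 lists what remains open. An appendix states the results we quote from Hodge theory.

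\section{Massless Charges}

We work on the mirror side throughout, where central charges are periods. Homology and cohomology have rational coefficients.

\subsection{The models}

Let $M\cong\Z^4$ and let $\Delta\subset M_\R$ be a reflexive polytope. Write $\Ab=\Delta\cap M$ and $A=\Ab\setminus\{0\}$. For $a\in\C^{\Ab}$ consider the Laurent polynomial
\[
f_a=\sum_{m\in\Ab}a_mx^m
\]
on the torus $T=\Hom(M,\C^*)$. Let $P$ be a maximal projective crepant partial resolution of the toric variety of $\Delta$. It is simplicial and is singular only at torus fixed points. The $f_a$ are the sections of $-K_P$. The zero locus $Y_a\subset P$ carries the three-form
\[
\Omega_a=\Res\frac{d\log x_1\wedge\dots\wedge d\log x_4}{f_a},
\]
and for generic $a$ it is a smooth Calabi-Yau threefold, mirror to $X$ \cite{Bat1}.

Let $H'$ be the kernel of $H^3(Y_a)\to H^3(Y_a\cap T)$, and let $H$ be its orthogonal complement. By Batyrev \cite{Bat1,Bat2}, $H$ has Hodge numbers $(1,h,h,1)$, and $F^2H$ is spanned by the derivatives $\partial\Omega_a/\partial a_m$. Here
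\begin{equation}\label{h}
h=\#\{m\in A:\ m\text{ is not interior to a facet of }\Delta\}-4 .
\end{equation}
The rest of $h^{2,1}(Y_a)=h^{1,1}(X)$ comes from interior points of two-dimensional faces of $\Delta$. There are none if $h=1$, so $h\geq2$ is equivalent to $h^{1,1}(X)\geq2$.

We identify three-cycles with their Poincar\'e duals. Cycles contained in $T$ then lie in $H$, while the periods of $H'$ vanish for all $a$. By a \emph{charge} we therefore mean an element $\gamma\in H$; Corollary \ref{full} will restore $H'$. The central charge of $\gamma$ is $Z_\gamma(a)=\int_\gamma\Omega_a$, and its mass is $|Z_\gamma|/\|\Omega_a\|$.

We may and shall assume that $A$ generates $M$. Otherwise a finite subgroup of $T$ fixes every $f_a$ and every $\Omega_a$. It acts trivially on $F^2H$, hence on $H$. Passing to the quotient replaces $M$ by the lattice generated by $A$, leaves $H$ unchanged, and multiplies all periods by a constant.

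\subsection{The conifold locus}

Let $L\subset\C^{\Ab}$ be the space of those $a$ for which $Y_a$ is singular at the identity $e\in T$. Explicitly,
\[
L=\Big\{a:\ \sum_{m\in A}a_m\,m=0,\quad a_0=-\sum_{m\in A}a_m\Big\},
\]
so an element of $L$ is the same as a linear relation among the points of $A$. The \emph{primary component} $D$ of the discriminant is the closure of $T\cdot L$ \cite{GKZ}. For $a\in L$, the Hessian of $f_a$ at $e$ in logarithmic coordinates is
\begin{equation}\label{hess}
Q_a(\xi)=\sum_{m\in A}a_m\,\xi(m)^2 .
\end{equation}

Since the origin is interior to $\Delta$, there is a relation with all $a_m>0$ for $m\in A$, and for it $Q_a$ is definite. This has two consequences. First, $D$ is an irreducible hypersurface, and by biduality its generic member has exactly one singular point in $T$, a node \cite[Chapter 1]{GKZ}. Second, a nondegenerate critical point survives any small change of the $a_m$ with $m\neq0$, so these coefficients are unconstrained on $D$. The generic member is therefore transverse to the toric boundary strata.

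Let $D^\circ$ be the dense open set of smooth points of $D$ at which both properties hold. Near a point of $D^\circ$, let $\delta\in H$ be the vanishing cycle. Its period has a simple zero along $D^\circ$, so $\delta\neq0$. It is the mirror of $\cO_X$ \cite{Iritani}. Every $Z_\gamma$ has a limit on $D^\circ$, locally holomorphic there, which is the period of the specialized cycle on the nodal threefold. The norm $\|\Omega_a\|$ stays finite and nonzero.

\begin{Theorem}\label{main}
Suppose $h\geq2$. If $\gamma\in H$ and $Z_\gamma$ vanishes on a nonempty open subset of $D^\circ$, then $\gamma\in\Q\delta$.
\end{Theorem}

There are only countably many charges. So at a very general point of $D$, that is, outside a countable union of proper analytic subsets, the multiples of $\delta$ are the only massless ones. In particular, every nonzero charge in $H$ without a D6 component is massive there.

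\subsection{Strategy of the proof}

Call $\gamma$ \emph{massless along $D$} if it satisfies the hypothesis of the theorem. We proceed in four steps.

\medskip\noindent
(1) Show that such a charge is a Hodge class on the nodal threefold. This disposes of charges which are mutually local with $\delta$.

\medskip\noindent
(2) Degenerate further, staying inside $D$. Show that the Hodge class must come from a small neighbourhood of the worsening singularity.

\medskip\noindent
(3) Compute the periods in that neighbourhood for three kinds of degeneration, and find that none vanishes.

\medskip\noindent
(4) Show that every polytope with $h\geq2$ admits one of the three.

\section{Techniques}

\subsection{Massless charges as Hodge classes}

For $a\in D^\circ$ put $V=H^3(Y_a)$, and let $\widehat Y_a$ be the blow-up of the node. By (H1) of the appendix, $V$ is identified with $\delta^\perp$ in the cohomology of a nearby smooth fiber, and there is an exact sequence of mixed Hodge structures
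\begin{equation}\label{ext}
0\to\Q(-1)\to V\to H^3(\widehat Y_a)\to0,\qquad \Q(-1)=\Q\delta .
\end{equation}
The space $H'$ lies in $V$ and meets $\Q\delta$ trivially. Collapsing the vanishing sphere amounts to attaching a four-cell, so $H^3(Y_a\cap T)$ injects into the corresponding group of a nearby fiber. Hence $H'$ is still the kernel of $V\to H^3(Y_a\cap T)$. It is thus a Hodge substructure of $V$, pure of weight three.

\begin{Lemma}\label{span}
$F^2V$ is spanned by $F^2H'$, by $\Omega_a$, and by the derivatives of $\Omega_a$ along $D^\circ$.
\end{Lemma}

\begin{proof}
Let $\dim H'=2h'$. Then $\dim F^2H'=h'$, and $\dim F^2V=h+h'$ by (\ref{ext}). The class $\Omega_a$ and its derivatives lie in $F^2V\cap H_\C$, so it suffices to show that they span at least $h$ dimensions. Equivalently, we need rank at least $h-1$ for the map
\[
\kappa:\ T_aD^\circ\to H^1(\widehat Y_a,\Omega^2),\qquad g\mapsto\nabla_g\Omega\bmod F^3 .
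\]

By Griffiths' formula, $\kappa(g)$ is the contraction of $\Omega_a$ with the Kodaira-Spencer class of $g$. Let $U$ be the smooth locus of $Y_a$, where $\Omega_a$ has no zeros. If $\kappa(g)=0$, the Kodaira-Spencer class vanishes in $H^1(U,T_U)$. By the normal bundle sequence, $f_g|_U$ is then the image of a section of $T_P|_U$. Now
\[
H^0(U,T_P|_U)=H^0(Y_a,T_P|_{Y_a})=H^0(P,T_P).
\]
The first equality holds because $Y_a$ is normal and lies in the smooth locus of $P$. The second holds because $T_P(K_P)$ is the sheaf of reflexive three-forms, whose $H^0$ and $H^1$ vanish on a complete simplicial toric variety \cite{Danilov}. The only sections of $-K_P$ vanishing on $Y_a$ are the multiples of $f_a$. Hence $\dim\ker\kappa\leq1+d$, where $d=h^0(P,T_P)$.

Apply the same argument to a smooth member, letting $g$ range over all of $\C^{\Ab}$. A smooth member has no vector fields, so the kernel then has dimension exactly $1+d$, and $h=|\Ab|-1-d$. Since $\dim T_aD^\circ=|\Ab|-1$, the rank of $\kappa$ is at least $h-1$.
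\end{proof}

Dualizing (\ref{ext}), put $\cG=\Hom(V,\Q(-1))$. As a vector space this is $H_3(Y_a)$, the homology of a nearby smooth fiber modulo $\delta$. We have
\begin{equation}\label{G}
0\to\cG_0\to\cG\to\Q(0)\to0 ,
\end{equation}
where $\cG_0$ is pure of weight $-1$ and the last map is intersection with $\delta$. A \emph{Hodge class} in $\cG$ is a rational element of $F^0\cG$, that is, a rational functional which annihilates $F^2V$.

\begin{Proposition}\label{hodge}
A charge $\gamma$ which is massless along $D$ defines a Hodge class in $\cG$ at every point of $D^\circ$, single-valued up to sign. If $\langle\gamma,\delta\rangle=0$, then $\gamma\in\Q\delta$.
\end{Proposition}

\begin{proof}
By analytic continuation, every flat continuation of $\gamma$ over the connected manifold $D^\circ$ annihilates $\Omega$. It therefore annihilates the derivatives of $\Omega$ along $D^\circ$. It also annihilates $H'$, so it is a Hodge class by Lemma \ref{span}.

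Since $\cG_0$ has weight $-1$, it contains no nonzero Hodge class. A Hodge class in $\cG$ is thus determined by its pairing with $\delta$. This proves the last assertion. It also proves single-valuedness up to sign, because the monodromy of $D^\circ$ preserves $\pm\delta$.
\end{proof}

So far $h$ was arbitrary. It remains to exclude a massless charge with $\langle\gamma,\delta\rangle\neq0$.

\subsection{Localization}

Fix a nonzero $r\in L$ and consider the line
\[
a(\eps)=r+\eps v,\qquad v\in L\text{ generic}.
\]
It lies in $D^\circ$ for small $\eps\neq0$, with the node at $e$. We impose no condition on the limiting hypersurface $Y_r$. Let $\psi$ be the complex of nearby cycles of this family at $\eps=0$. For a subvariety $K\subset Y_r$, let
\[
\Lambda_K\subset H_3(Y_{a(\eps)})
\]
be the image of the dual of the restriction map $\HH^3(Y_r,\psi)\to\HH^3(K,\psi|_K)$. It consists of the cycles which can be placed close to $K$.

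\begin{Lemma}\label{local}
Suppose that the monodromy around $\eps=0$ has finite order on $\Lambda_K$, and that some element of $\Lambda_K$ pairs nontrivially with $\delta$. Then the class in $\cG$ of every charge which is massless along $D$ lies in $\Lambda_K$.
\end{Lemma}

\begin{proof}
Pass to a finite cover of the $\eps$-disc on which the monodromy is unipotent, with logarithm $N$. Give the terms of (\ref{G}) their limit mixed Hodge structures. By Proposition \ref{hodge}, a massless charge $\gamma$ is a morphism of variations $\Q(0)\to\cG$. In the limit it is therefore a rational class of type $(0,0)$ in $\ker N$.

By (H3), $\Lambda_K$ is a mixed Hodge substructure of the limit. By hypothesis it lies in $\ker N$ and maps onto $\Q(0)$. Hence
\[
\ker N=\Lambda_K+(\ker N\cap\cG_0).
\]
The second summand has weights at most $-1$ by (H2), and so does the quotient $\ker N/\Lambda_K$. The image of $\gamma$ in this quotient must vanish.
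\end{proof}

\section{Three Local Models}

\subsection{The degenerations}

A \emph{slice} of $A$ is a linear subspace $S\subset M_\R$ which is positively spanned by $A\cap S$. We distinguish three properties which $A$ may have.

\medskip\noindent
{\bf Type I.} For some $r\in L$, the function $f_r$ has an $A_2$ singularity at $e$. That is, the kernel of $Q_r$ is a line $\C\xi$, and $\sum r_m\,\xi(m)^3\neq0$.

\medskip\noindent
{\bf Type II.} There is a three-dimensional slice $S$ such that the image of $\Ab$ in $M/(M\cap S)\cong\Z$ is $\{0,\pm1\}$.

\medskip\noindent
{\bf Type III.} There is a two-dimensional slice $S$ such that the image of $\Ab$ in $M/(M\cap S)\cong\Z^2$ is $\{0,n_0,n_1,n_2\}$, with $n_0+n_1+n_2=0$.

\begin{Proposition}\label{three}
Theorem \ref{main} holds if $A$ is of type I, II or III.
\end{Proposition}

The proof occupies the rest of this section. In each case the family near a suitable $K$ will be modelled on a one-nodal affine threefold
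\[
E=\{y_1^2+\dots+y_k^2+\Phi=0\},\qquad
\omega_E=\Res\frac{dy_1\wedge\dots\wedge dy_k\wedge\mu}{y_1^2+\dots+y_k^2+\Phi},
\]
with the following data. The exponent $\nu$ appears in (\ref{lead}) below.
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&k&\text{domain of }\Phi&\Phi&\mu&\nu\\\hline
\text{I}&3&\C&w^3-w^2&dw&5/2\\
\text{II}&3&\C^*&w+w^{-1}-2&d\log w&1/2\\
\text{III}&2&(\C^*)^2&w_1+w_2+(w_1w_2)^{-1}-3&d\log w_1\wedge d\log w_2&0
\end{array}
\]
These are the Argyres-Douglas model \cite{AD}, the Seiberg-Witten limit of a K3 fibration \cite{KKLMV}, and the mirror of the resolved $\C^3/\Z_3$ orbifold \cite{GL}, each taken at its own conifold point.

In type I, take $K=\{e\}$. The splitting lemma gives coordinates centered at $e$, depending holomorphically on $\eps$, in which
\[
f_{a(\eps)}=y_1^2+y_2^2+y_3^2+w^2\big(\alpha\eps+\beta w+O(\eps^2,\eps w,w^2)\big).
\]
Here $\beta\neq0$, and $\alpha$ is a nonzero multiple of $Q_v(\xi)$. For the relation $v_m=r_m\,\xi(m)$ we have $Q_v(\xi)=\sum r_m\xi(m)^3\neq0$, so $\alpha\neq0$ for generic $v$. Rescale $w$ by $\eps$ and $y$ by $\eps^{3/2}$, with suitable constants.

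In types II and III, let $r$ be a relation which is strictly positive on $A\cap S$ and zero on the rest of $A$. Write $T=T'\times K$, where $K$ is the subtorus with character lattice $M/(M\cap S)$. Then $f_r$ is a function on $T'$ alone. It has a nondegenerate critical point at the identity, with critical value zero. The restriction $f_v|_K$ is supported on the image of $\Ab$ and vanishes to second order at $e$. This forces $f_v|_K=\alpha\Phi$. For a positive relation $\alpha>0$, so $\alpha\neq0$ for generic $v$. Near any compact part of $K$, the Morse lemma with parameters now gives
\[
f_{a(\eps)}=y_1^2+\dots+y_k^2+\eps\big(\alpha\Phi(w)+O(\eps)\big).
\]
At $\eps=0$ the coordinates $y$ are functions on $T'$, so their Jacobian is constant along $K$. Rescale $y$ by $(\alpha\eps)^{1/2}$.

In all three cases the rescaled hypersurfaces form a family which is holomorphic in $\eps^{1/2}$ and has central fiber $E$. The family is equisingular, since $E$ has a single node and that node persists for all $\eps$. The complex $\psi|_K$ is constructible, so its hypercohomology can be computed on a large compact part of $K$. There it is the cohomology of the part of $Y_{a(\eps)}$ inside a thin tube. By the normal forms above, this part has the homotopy type of $E$. We conclude that $\Lambda_K$ is the image of $H_3(E)$, and that the monodromy on it has order at most two. For $\Gamma\in H_3(E)$ the rescaling also gives
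\begin{equation}\label{lead}
Z_\Gamma(a(\eps))=\eps^{\nu}\Big(c\int_\Gamma\omega_E+o(1)\Big),\qquad c\neq0 .
\end{equation}

We shall verify two properties of $E$:

\medskip\noindent
(P1) Some class in $H_3(E)$ pairs nontrivially with $\delta$.

\noindent
(P2) The map $\Gamma\mapsto\int_\Gamma\omega_E$ is injective on $H_3(E,\Q)$.

\medskip\noindent
These imply Proposition \ref{three}. By (P1) and Lemma \ref{local}, a charge which is massless along $D$ is, modulo $\delta$, the image of some $\Gamma\in H_3(E)$. Then (\ref{lead}) gives $\int_\Gamma\omega_E=0$, and (P2) gives $\Gamma=0$.

\subsection{The Argyres-Douglas and Seiberg-Witten models}

In types I and II, the smoothing $y_1^2+y_2^2+y_3^2+\Phi=u$ is the double suspension of the curve $y^2+\Phi=u$. This curve has genus one, and its punctures are branch points. Thus $H_3$ of the smoothing is two-dimensional, with nondegenerate intersection form. Its quotient by $\delta$ is $H_3(E)$. This quotient is a line whose nonzero elements pair nontrivially with $\delta$, which is (P1).

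The function $\Phi$ is negative on the interval $0<w<1$ in type I, and on the arc $w=e^{i\theta}$, $0<\theta<2\pi$, in type II. It vanishes at the endpoints. The real spheres $|y|^2=-\Phi(w)$ over this path sweep out a three-cycle in $E$, whose period is $\pm2\pi\int\sqrt{-\Phi}\,\mu$. The two integrals are
\[
2\pi\int_0^1w\sqrt{1-w}\,dw=\frac{8\pi}{15},\qquad
2\pi i\int_0^{2\pi}2\sin\frac\theta2\,d\theta=16\pi i .
\]
Neither is zero, which proves (P2).

\subsection{The orbifold model}

In type III, write $E$ as $y_+y_-+\Phi=0$, and let $C\subset K=(\C^*)^2$ be the curve $\Phi=0$. Then $E$ retracts onto a circle fibration over $K$ whose fibers collapse along $C$. Since $H_3(K)=H_4(K)=0$, the Gysin sequence gives $H_3(E)\cong H_2(K,C)$. Under this isomorphism the period is $\pm2\pi i\int\mu$.

The curve $C$ is a cubic with one node, at $e$, and three punctures, one for each edge of the Newton triangle of $\Phi$. Hence $\dim H_1(C)=3$. The loops around the punctures span $H_1(K)$, so $\dim H_2(K,C)=2$. One generator is the compact torus $\Gamma_0$, with $\int_{\Gamma_0}\mu=-4\pi^2$. We construct a second by the method used for Mahler measures in \cite{Deninger,RV}. It rests on the identity
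\[
\operatorname{Im}\mu=d\eta,\qquad\eta=\log|w_1|\,d\arg w_2-\log|w_2|\,d\arg w_1 .
\]

The form $\eta$ is closed on $C$. Its integral around a puncture is $\pm2\pi\log|\chi|$, where $\chi$ is the limiting ratio of the two monomials on the corresponding edge. Here $\chi=-1$, so these integrals vanish.

For $w_1=e^{i\theta}$ with $0<\theta<2\pi$, the equation of $C$ reads
\[
w_2^2+(w_1-3)w_2+w_1^{-1}=0 .
\]
The product of its roots has modulus one. Neither root has modulus one, because $\Phi$ vanishes on the compact torus only at $e$. So there is a unique root $w_2(\theta)$ outside the unit circle, and it tends to $1$ at both ends of the interval. We obtain a closed loop $\ell$ in $C$ with
\[
\int_\ell\eta=-\int_0^{2\pi}\log|w_2(\theta)|\,d\theta<0 .
\]
After adding a rational combination of puncture loops, $\ell$ bounds a chain $\Gamma_1$ in $K$. By Stokes' theorem $\int_{\Gamma_1}\mu$ is not real. The periods of $\Gamma_0$ and $\Gamma_1$ are therefore independent over $\R$, which proves (P2).

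Finally, suppose that $\Gamma_1$ paired trivially with $\delta$. The corresponding three-cycle could then be moved off the node of $E$. By general position it could be moved off the whole fiber over $e$, which has real codimension four. Thus $\partial\Gamma_1$ would be homologous in $C$ to a cycle avoiding the node, and hence to a combination of puncture loops. This contradicts $\int_\ell\eta\neq0$. So (P1) holds, and Proposition \ref{three} is proved.

\section{Every Polytope Contains a Local Model}

\begin{Proposition}\label{comb}
If $h\geq2$, then $A$ is of type I, II or III.
\end{Proposition}

The idea is that $A_2$ singularities are hard to avoid. To make this precise we need to work with real point configurations, not necessarily in a lattice.

\subsection{Configurations without cusps}

A \emph{configuration} $B$ in a real vector space $U$ is a finite set of nonzero vectors which positively spans $U$. A real linear relation $a$ among its points has a quadratic form $Q_a$ on $U^*$, defined by (\ref{hess}).\footnote{The determinant of $Q_a$ is essentially the cuspidal form of Forsg{\aa}rd \cite{Forsgard}.} We call $a$ a \emph{cusp} if the kernel of $Q_a$ is a line $\R\xi$ and $\sum a_m\xi(m)^3\neq0$. If $A$ has a cusp, it is of type I.

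Cusps are stable. Indeed, $\dot a_m=a_m\xi(m)$ is again a relation, and $Q_{\dot a}(\xi)\neq0$. Therefore
\begin{equation}\label{stable}
\frac{d}{ds}\det Q_{a+s\dot a}\Big|_{s=0}\neq0 .
\end{equation}
After any small perturbation, a cusp can be restored by adjusting $s$.

Slices of $B$ are defined as for $A$, and a slice is \emph{proper} if it is neither $0$ nor $U$. For a proper slice $S$, write $B_S=B\cap S$, and write $B/S$ for the set of nonzero images of $B$ in $U/S$. Both are configurations. The preimage of a slice of $B/S$ is a slice of $B$.

A \emph{simplex} is a configuration of $\dim U+1$ points $m_i$. Its \emph{weights} are the unique $c_i>0$ with $\sum c_i=1$ and $\sum c_im_i=0$. The support of a minimal positive relation is a simplex in its span, and that span is a slice. So a configuration without proper slices contains a simplex.

\begin{Lemma}\label{minor}
Suppose that $B$ has no cusp, and let $S$ be a proper slice. Then the following configurations have no cusp:

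\noindent
(a) the quotient $B/S$;

\noindent
(b) $B_S\cup\{c\}$, where $m_0,\dots,m_l\in B$ project to a simplex in $U/S$ with weights $c_i$, and $c=\sum c_im_i\in S$ (we omit $c$ if it is zero);

\noindent
(c) the restriction $B_S$.
\end{Lemma}

\begin{proof}
(a) Let $a$ be a cusp of $B/S$, with kernel vector $\xi\in S^\perp$. Lift $a+s\dot a$ to a relation $v(s)$ of $B$, by choosing preimages and correcting on $B_S$. Let $r$ be a strictly positive relation on $B_S$. Choose a splitting $U^*=S^*\oplus S^\perp$. Then
\[
Q_{r+\eps v(s)}=\begin{pmatrix}Q_r+O(\eps)&O(\eps)\\O(\eps)&\eps\,Q_{a+s\dot a}\end{pmatrix},
\]
with $Q_r$ definite. The Schur complement is $\eps(Q_{a+s\dot a}+O(\eps))$. By (\ref{stable}) it has corank one for a suitable $s=O(\eps)$, and the kernel of the full form is then spanned by $\xi+O(\eps)$. The cubic sum is $\eps\sum a_m\xi(m)^3+O(\eps^2)$, which is nonzero for small $\eps\neq0$. So $B$ has a cusp.

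(b) Regard $c$ as an additional labelled point. Suppose there is a cusp $a'$, with coefficient $t$ at $c$. By stability we may assume $t\neq0$. Define a relation $a$ of $B$ by keeping $a'$ on $B_S$ and giving $m_i$ the coefficient $tc_i$. Then
\[
Q_a(\xi)=Q_{a'}(\xi|_S)+t\sum_ic_i\,\xi(m_i-c)^2 .
\]
The vectors $m_i-c$ span a complement of $S$. Hence $Q_a$ has corank one, and its kernel vector satisfies $\xi(m_i)=\xi(c)$ for all $i$. The cubic sums of $a$ and $a'$ agree, so $a$ is a cusp.

(c) Choose a maximal proper slice $S'\supset S$. Then $B/S'$ contains a simplex, so $B_{S'}$ has no cusp by (b). Repeat inside $S'$ until $S$ is reached.
\end{proof}

\begin{Lemma}\label{bary}
Suppose that $B$ has no cusp and contains a simplex $\{m_i\}$ with weights $c_i$. Then every point of $B$ has the form
\[
b_I=\sum_{i\in I}c_im_i\Big/\sum_{i\in I}c_i
\]
for some nonempty set of indices $I$. In particular, a configuration with no cusp and no proper slice is a simplex.
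\end{Lemma}

\begin{proof}
Let $p\in B$ be different from the $m_i$. Write $p=\sum c_i\rho_im_i$ with $\sum c_i\rho_i=1$. We must show that the nonzero $\rho_i$ are all equal. Suppose they are not, and consider
\[
\Psi(s)=1+\sum_{\rho_i\neq0}\frac{c_i\rho_i^2}{s-\rho_i}.
\]
All residues are positive. So $\Psi$ has a real zero to the left of its first pole and another between its first two poles. Choose such a zero with $s\neq0$. Then
\begin{equation}\label{two}
\sum_i\frac{c_i\rho_i^2}{s-\rho_i}=-1,\qquad\sum_i\frac{c_i\rho_i}{s-\rho_i}=\frac{\Psi(s)}s=0 .
\end{equation}

Take the relation $a_p=1$, $a_{m_i}=c_i(s-\rho_i)$. A covector $\xi$ lies in the kernel of $Q_a$ exactly when $\sum a_m\xi(m)\,m=0$. This says that
\[
\rho_i\,\xi(p)+(s-\rho_i)\,\xi(m_i)
\]
is independent of $i$. Averaging with the weights $c_i$ shows that the common value is zero. Thus $\xi$ is determined by $\xi(p)$, and the kernel is at most a line. By (\ref{two}), the values $\xi(m_i)=\rho_i/(s-\rho_i)$ do define a covector, with $\xi(p)=-1$, and it lies in the kernel. Its cubic sum is
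\[
-1+\sum_i\frac{c_i\rho_i^3}{(s-\rho_i)^2}=s\sum_i\frac{c_i\rho_i^2}{(s-\rho_i)^2}\neq0 .
\]
So $a$ is a cusp, a contradiction.

For the last assertion, a point $b_I$ other than $0$ and the $m_i$ positively spans a proper slice together with the $m_j$, $j\notin I$.
\end{proof}

Note the simplest case: a one-dimensional configuration without a cusp has exactly two points.

\subsection{Lattice points}

From now on suppose that $A$ has no cusp. We use two facts about $\Delta$. It contains the convex hull of any of its points, and the origin is its only interior lattice point. By the second, a one-dimensional slice meets $A$ in a pair $\pm x$.

Let $S$ be a proper slice of $A$. Call a real point $c\in S$ \emph{admissible} if $c=0$ or $A_S\cup\{c\}$ has no cusp.

\begin{Lemma}\label{lattice}
Let $c\in S$ be admissible.

\noindent
(i) If $\dim S=1$, then $c\in\Ab$.

\noindent
(ii) If $\dim S=2$, then $c\in M$, or $c=-m/2$ for some $m\in A_S$.

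\noindent
(iii) If $\dim S=3$, then $c\in M$, or $c$ lies on a line through two points of $\Ab\cap S$.

\noindent
(iv) If $S'\supset S$ is a slice with $\dim S'=\dim S+1$, then the two points of $A_{S'}/S$ are opposite.
\end{Lemma}

\begin{proof}
We first deduce (iv) for a given $S$ from whichever of (i)--(iii) applies to $S$. By Lemmas \ref{minor} and \ref{bary}, the points of $A_{S'}$ outside $S$ lie at exactly two heights $p>0$ and $-q<0$ over $S$. Choose $m_+$ and $m_-$ at these heights. The segment joining them meets $S$ at a point $c\in\Delta$, which is admissible by Lemma \ref{minor}(b). In every case, $c$ lies on a line through two distinct points $x,x'\in\Ab\cap S$. Hence $x,x',m_+,m_-$ lie in an affine plane. Let the heights of the lattice points of that plane be $g\Z$, with $g>0$. Subdivide the triangle $xx'm_+$ into unimodular triangles. One of them has an edge on $xx'$, and its third vertex is a point of $A_{S'}$ at height $g$. So $p=g$, and likewise $q=g$.

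Statement (i) follows from Lemma \ref{bary}. We prove (ii) and then (iii), distinguishing two cases.

\emph{Case 1: $S$ contains a nonzero slice $S_0$ of codimension one.} By (iv) for $S_0$, the nonzero heights of $A_S$ over $S_0$ are $\pm p$. Apply Lemma \ref{minor} to $A_S\cup\{c\}$. By part (a), the height of $c$ is $0$ or $\pm p$. If it is $0$, then $c$ is admissible in $S_0$ by part (c), and the claim follows from the one for $S_0$. Otherwise choose $m\in A_S$ at the opposite height. By part (b), $(c+m)/2$ is admissible in $S_0$. Then (i) or (ii) gives $c+m\in M$, so $c\in M$.

\emph{Case 2: there is no such slice.} If $\dim S=2$, then $A_S$ is a triangle by Lemma \ref{bary}. Its only other lattice point is the origin, which cuts it into three unimodular triangles. Its weights are therefore equal. The points $b_I$ are then $0$, $m$ and $-m/2$ with $m\in A_S$, which gives (ii).

If $\dim S=3$, we claim that $A_S$ contains a simplex. This is clear if it has no proper slice. Otherwise it has a one-dimensional slice $\R x$, and the quotient has no proper slice and so is a triangle. Lift the vertices to $A_S$. Their weighted average lies in $\R x$. It is nonzero, since otherwise the lifts would span a two-dimensional slice. Together with one of $\pm x$, the lifts form a simplex.

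Now $c=b_I$ for this simplex. If $|I|\leq2$, it lies on an edge. If $|I|\geq3$, it lies on the line through the origin and a vertex. This gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{comb}]
We may assume that $A$ has no cusp. If it has no proper slice, it is a simplex by Lemma \ref{bary}, and $h\leq1$ by (\ref{h}). So let $S$ be a proper slice of maximal dimension.

If $\dim S=3$, the heights over $S$ are $0$ and $\pm p$ by Lemma \ref{lattice}(iv). Since $A$ generates $M$, we have $p=1$, and $A$ is of type II.

In the remaining cases, $A/S$ is a simplex $\{n_i\}$ by Lemmas \ref{minor} and \ref{bary}. Let $c_i$ be its weights and choose lifts $m_i\in A$. Then $c=\sum c_im_i$ is admissible in $S$.

Suppose $\dim S=2$. If $c=-m/2$ with $m\in A_S$, then $m,m_0,m_1,m_2$ positively span a three-dimensional slice, contrary to maximality. So $c\in M$. The triangle $m_0m_1m_2$ projects bijectively onto $n_0n_1n_2$, and its lattice points project into $\{0,n_0,n_1,n_2\}$. Its only lattice points are therefore its vertices and $c$. Thus $c$ cuts it into three unimodular triangles, the weights are equal, and $A$ is of type III.

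Finally suppose $S=\R x$, with $\pm x\in A$. Here $c\neq0$, since otherwise the $m_i$ would span a three-dimensional slice. So $c=\pm x$ for every choice of lifts. If some $n_i$ had two lifts, then by convexity it would have two which differ by $x$. The corresponding values of $c$ would differ by $c_ix$ with $0<c_i<1$, which is impossible. Hence $A=\{\pm x,m_0,\dots,m_3\}$. The boundary point $c$ of $\Delta$ is interior to the tetrahedron spanned by the $m_i$, so it is interior to a facet. Then (\ref{h}) gives $h\leq1$, and this case does not occur.
\end{proof}

Propositions \ref{three} and \ref{comb} together prove Theorem \ref{main}.

\subsection{Two consequences}

The restriction to polynomial deformations and to charges in $H$ can be removed. We keep the assumptions that $h\geq2$ and that $A$ generates $M$.

\begin{Corollary}\label{full}
Let $a\in D^\circ$, and consider the divisor of nodal fibers in the full deformation space of $Y_a$. The only rational three-cycles whose periods vanish along this divisor are the multiples of $\delta$.
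\end{Corollary}

\begin{proof}
The deformation space is smooth, with tangent space $H^1(U,T_U)$ \cite{Friedman,Kawamata}, where $U$ is again the smooth locus of $Y_a$. It is versal for the nearby smooth fibers, so the nodal divisor has dimension at least $h+h'-1$. The map $\kappa$ of Lemma \ref{span} is injective on the tangent space of this divisor. Hence $\Omega$ and its derivatives span all of $F^2V$, and Proposition \ref{hodge} holds for every three-cycle. If a massless cycle paired nontrivially with $\delta$, its projection to $H$ would contradict Theorem \ref{main}.
\end{proof}

\begin{Corollary}
For very general $a\in D$, the extension (\ref{ext}) does not split over $\Q$.
\end{Corollary}

\begin{proof}
A splitting is a Hodge class in $\cG$ which pairs nontrivially with $\delta$. It annihilates $\Omega_a$, so its projection to $H$ is a second massless charge at $a$.
\end{proof}

\section{Examples}

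\subsection{Two-parameter models}

The degree eight model in $WP^{1,1,2,2,2}$ \cite{CDFKM} is the two-parameter example of \cite{GL}. Here $A$ consists of the four unit vectors together with $(-1,-2,-2,-2)$ and $(0,-1,-1,-1)$. The hyperplane on which the first coordinate vanishes is a slice, and the model is of type II. In the notation of \cite{GL}, the theorem says that $\omega_1-\omega_0$ is, up to a factor, the only integral period which vanishes identically on $C_{con}$. The further massless states discussed there are confined to special points of that curve.

The degree eighteen model in $WP^{1,1,1,6,9}$ and the bicubic in $\PP^2\times\PP^2$ are of type III. In both, the slice is the polygon of the genus one fiber.

The anticanonical hypersurface in the blow-up of $\PP^4$ at a point has no slice of dimension two or three, so it must be of type I. The proof of Lemma \ref{bary} produces
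\[
f_r=8(x_1+x_2+x_3+x_4)+\frac3{x_1x_2x_3x_4}-5x_1x_2x_3x_4-30 .
\]
Its Hessian at $e$ is $8\sum\xi_i^2-2(\sum\xi_i)^2$. The kernel is spanned by $(1,1,1,1)$, and the cubic sum is $-480$.

\subsection{A one-parameter model with a second massless charge}

The mirror of four quadrics in $\PP^7$ is a complete intersection with Picard-Fuchs operator $\theta^4-z(\theta+\frac12)^4$, where $\theta=z\,d/dz$. Its conifold point is $z=1$. The periods there were identified numerically in \cite{BKSZ}, and we do not claim the following relation as new. We include it because the Mellin-Barnes method of \cite{GL} gives it a short proof.

For a rational Laurent polynomial $R(\tau)$ with exponents between $-2$ and $2$, and for $0<z\leq1$, put
\[
I_R(z)=\frac1{2\pi i}\int_{\operatorname{Re}s=-1/4}\Gamma(-s)^4\,\Gamma(s+\tfrac12)^4\,R(e^{2\pi is})\,z^s\,ds .
\]
The integrand is $O(|s|^{-2})$, so $I_R$ is continuous up to $z=1$. Closing the contour to the right gives
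\[
I_R(z)=-\pi^4\Res_{\rho=0}\ \frac{R(e^{2\pi i\rho})}{\sin^4\pi\rho}\sum_{n\geq0}\frac{\Gamma(n+\rho+\frac12)^4}{\Gamma(n+\rho+1)^4}\,z^{n+\rho}.
\]
Up to a common factor, the first four Taylor coefficients of the sum in the variable $2\pi i\rho$ form a rational basis of periods \cite[Section 2.2]{BKSZ}. So every $I_R$ is a rational period, again up to a common factor.

On the contour $s=-\frac14+iy$, the product of Gamma functions is $|\Gamma(\frac14+iy)|^8$, which is even in $y$. With $\tau=e^{2\pi is}$, the functions
\[
\tau+\tau^{-1}=2i\sinh2\pi y,\qquad\tau^2-\tau^{-2}=2\sinh4\pi y
\]
are both odd. The two corresponding periods therefore vanish at $z=1$. Near $z=0$ they grow like $\log^3z$ and $\log^2z$ respectively, so they are independent. In this model a four-brane charge is massless together with the six-brane.

\section{Summary and Conclusions}

We have shown that the phenomenon observed in \cite{GK,GL} holds in its sharpest form for all multi-parameter toric hypersurfaces. At a very general point of the primary discriminant the six-cycle has zero quantum volume, and no other charge does. This establishes the second half of the conjecture of \cite{AHK} for these models, as far as charges can see. It says nothing about which objects with the charge of $\cO_X$ are stable.

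Two cases are left open. The first is that of hypersurfaces with $h=1$, such as the quintic. Proposition \ref{hodge} still allows at most one further massless charge, up to multiples and up to $\delta$. But the conifold locus is now a single point of the moduli space, so there is nowhere to degenerate. Excluding that charge is a problem about the irrationality of a particular period ratio, which our method does not address.

The second is that of complete intersections. The four quadrics show that the statement about charges cannot hold for all of them. The argument of Lemma \ref{local} uses nothing toric, so for models with several moduli the main thing missing is an analogue of Proposition \ref{comb}.

\appendix
\section{Results from Hodge Theory}

We collect the three standard facts used in Section 2. A general reference is \cite{PS}.

\medskip\noindent
(H1) Let a smooth projective threefold $Y_t$ degenerate to a threefold $Y$ with one node, and suppose that the vanishing class $\delta$ is nonzero. Specialization identifies $H^3(Y)$ with $\delta^\perp\subset H^3(Y_t)$, and $H_3(Y)$ with $H_3(Y_t)/\Q\delta$. The weights of $H^3(Y)$ are two and three. The subspace $W_2=\Q\delta$ has type $(1,1)$, and the quotient is $H^3$ of the blow-up of the node. In an equisingular family these groups form a variation of mixed Hodge structure.

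\medskip\noindent
(H2) Variations of mixed Hodge structure of geometric origin over a punctured disc have limit mixed Hodge structures. Passage to the limit is exact and commutes with duals. The logarithm $N$ of a unipotent monodromy is a morphism of type $(-1,-1)$ of the limit \cite{SZ,Saito}. For a polarized variation which is pure of weight $k$, the limit weight filtration is the monodromy filtration centered at $k$. In particular, $\ker N$ then has weights at most $k$ \cite{Schmid}.

\medskip\noindent
(H3) Let $\mathcal Y$ be any complex variety which is proper over a smooth curve, and let $\mathcal Y_0$ be a fiber. The nearby cycle complex $\psi$ of the constant sheaf underlies a complex of mixed Hodge modules on $\mathcal Y_0$. The group $\HH^j(\mathcal Y_0,\psi)$ is the limit mixed Hodge structure on $H^j$ of the nearby fibers. For every locally closed subvariety $K\subset\mathcal Y_0$, the restriction map
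\[
\HH^j(\mathcal Y_0,\psi)\to\HH^j(K,\psi|_K)
\]
is a morphism of mixed Hodge structures and commutes with the monodromy \cite{Saito}. No smoothness is required of $\mathcal Y$ or of its fibers.

\end{document}
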